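\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\Sph{\mathbb S}
\def\Rc{\mathbf R}
\def\id{\operatorname{id}}
\def\Ric{\operatorname{Ric}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\numberwithin{equation}{section}

\begin{document}

\title[On shrinking solitons with positive isotropic curvature]{On $4$-dimensional shrinking solitons with positive isotropic curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ni and Wallach on four dimensional gradient shrinking solitons, in the stronger form due to Li, Ni and Wang: a complete soliton with positive isotropic curvature is a quotient of $\Sph^4$ or of $\Sph^3\times\R$. We compare the traceless Ricci tensor with the least isotropic curvature. The equality case of this comparison already determines the metric.
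\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the classification of four dimensional gradient shrinking solitons with positive isotropic curvature. By a gradient shrinking soliton we mean a connected Riemannian manifold $(M,g)$ with a smooth function $f$ such that $\Ric+\nabla^2f=\frac12 g$.

On an oriented four manifold the curvature operator has the block form
$$
\Rc=\begin{pmatrix}A&B\\ B^t&C\end{pmatrix}
$$
with respect to the parallel splitting $\wedge^2=\wedge_+\oplus\wedge_-$. We use the normalization of Hamilton \cite{H86}, in which $\Rc=2\id$ on the unit sphere. Thus $\tr A=\tr C=S/2$, where $S$ is the scalar curvature. Write $A_1\le A_2\le A_3$ and $C_1\le C_2\le C_3$ for the eigenvalues of $A$ and $C$, and $0\le B_1\le B_2\le B_3$ for the singular values of $B$. The isotropic curvature is positive exactly when $A_1+A_2>0$ and $C_1+C_2>0$ \cite{H97}. Ni and Wallach \cite{NW2} proved the following.

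\begin{theorem}\label{nw}
Let $M^4$ be a complete gradient shrinking soliton with $\Rc\ge0$ and positive isotropic curvature. Assume that, for some $a,b>0$,
$$
\frac{B_3^2}{(A_1+A_2)(C_1+C_2)}\le e^{a(r+1)},\qquad |R_{ijkl}|\le e^{b(r+1)},
$$
where $r$ is the distance to a fixed point. Then $M$ is a quotient of $\Sph^4$ or of $\Sph^3\times\R$.
\end{theorem}

Their proof has two stages. The first integrates a differential inequality for the square of the above ratio and gives $B_1=B_2=B_3$. The second expands the quartic polynomial $P$ that governs the evolution of $|R_{ijkl}|^2/S^2$, shows $P\le0$ by constrained optimization, and appeals to the classification argument of \cite{NW1}. Li, Ni and Wang \cite{LNW} refined both stages and removed every hypothesis except positive isotropic curvature. We prove their version, which contains Theorem \ref{nw}.

\begin{theorem}\label{main}
A complete four dimensional gradient shrinking soliton with positive isotropic curvature is a quotient of the round $\Sph^4$ or of the round cylinder $\Sph^3\times\R$.
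\end{theorem}

A positive curvature operator has positive isotropic curvature, and the cylinder has flat planes. So the compactness result of \cite{NW2} follows as well.

\begin{corollary}
A complete four dimensional gradient shrinking soliton with positive curvature operator is a quotient of $\Sph^4$.
\end{corollary}

When $\Rc\ge0$ there is another route. It goes through the compactness theorem of Munteanu and Wang \cite{MW}, recently reproved by Shi and Xu \cite{SX}, and then needs convergence theorems for the Ricci flow on compact manifolds \cite{H82,H86}. For related results under a one-sided curvature condition see Cao and Xie \cite{CX}.

Our proof starts from the first stage of \cite{NW2,LNW}. The comparison of $B_3$ with $A_1+A_2$ and $C_1+C_2$ is due to Hamilton \cite{H86,H97}. Integrating it over a soliton is the idea of \cite{NW2}, and the cutoff argument based on \eqref{ms} below is that of \cite{LNW}. We make two changes.

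First, we compare $B_3$ with the \emph{minimum} of $A_1+A_2$ and $C_1+C_2$ in place of their geometric mean. The two functions then satisfy inequalities with the same linear term, and no evolution equation for a ratio has to be computed.

Second, we use the full equality case, of which the earlier proofs retain only $B_1=B_2=B_3$. Substituted into the equation for $B$, it shows that either $B=0$ or $B/B_3$ is parallel. This makes the whole second stage unnecessary: there is no polynomial $P$, no optimization problem, and no appeal to another classification.

Besides the textbook theorems of Alexandrov, Schur, Myers and de Rham, we use only the two general facts \eqref{eqs} and \eqref{ms} about solitons.

\section{Preliminary results}

The hypotheses of Theorem \ref{main} pass to the universal cover. From now on $M$ is therefore a complete, simply connected, oriented four dimensional gradient shrinking soliton. Put
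$$
d\mu=e^{-f}dV,\qquad \Delta_f=\Delta-\nabla_{\nabla f},\qquad L=1-\Delta_f .
$$
On a soliton, Hamilton's evolution equations \cite{H86} become
\begin{equation}\label{eqs}
\begin{gathered}
LA=A^2+2A^{\#}+BB^t,\qquad LC=C^2+2C^{\#}+B^tB,\\
LB=AB+BC+2B^{\#}.
\end{gathered}
\end{equation}
See \cite[Lemma 2.1]{PW} or \cite[Section 2.3]{CX}, where the curvature operator is half of ours. In orthonormal bases, $A^{\#}$ and $C^{\#}$ are the cofactor matrices of $A$ and $C$. Likewise $B^{\#}$ is the cofactor matrix of $B$, up to a sign that will play no role. Munteanu and Sesum \cite{MS} showed that every complete gradient shrinking soliton, in any dimension, satisfies
\begin{equation}\label{ms}
\int_M|\Ric|^2\,d\mu<\infty .
\end{equation}
(Under the growth hypothesis of Theorem \ref{nw}, this is immediate from the Gaussian decay of $\mu$.)

The block $B$ is the image of the traceless Ricci tensor $\Ric_0$ under a parallel bundle isomorphism. If $e_1,\dots,e_4$ is an oriented orthonormal eigenbasis of $\Ric_0$, with eigenvalues $\lambda_1,\dots,\lambda_4$, then in the associated standard bases of $\wedge_\pm$
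\begin{equation}\label{B}
B=\diag(\lambda_1+\lambda_2,\ \lambda_1+\lambda_3,\ \lambda_1+\lambda_4).
\end{equation}
In particular $|B|=|\Ric_0|\le|\Ric|$.

We shall apply $L$ to eigenvalues, which need not be smooth. For $u$ locally Lipschitz and $G$ continuous, we say that $Lu\le G$ \emph{weakly} if
$$
\int_M\big(\langle\nabla u,\nabla\zeta\rangle+u\zeta\big)\,d\mu\le\int_M G\zeta\,d\mu
$$
for all compactly supported Lipschitz $\zeta\ge0$. The next lemma is the standard barrier argument.

\begin{lemma}\label{barrier}
Let $F$ be a smooth tensor field. Let $K_p$, $p\in M$, be nonempty compact subsets of the fibers that are carried to one another by parallel transport, and put $u(p)=\max_{\xi\in K_p}\langle F,\xi\rangle$. Let $G$ be continuous, and suppose that at each $p$ some maximizer $\xi$ satisfies $\langle LF,\xi\rangle\le G(p)$. Then $u$ is locally Lipschitz and $Lu\le G$ weakly.
\end{lemma}

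\begin{proof}
Trivialize the bundle locally by radial parallel transport. Then $u$ is the maximum of a $C^2$-bounded family of functions, so it is locally semiconvex. By Alexandrov's theorem \cite[Chapter 6]{EG}, $u$ has a second order expansion at almost every point, and its distributional Hessian is at least the pointwise one. It is thus enough to check $Lu\le G$ at such a point $p$. Extend the given $\xi$ by radial parallel transport from $p$, so that $\nabla\xi=0$ and $\Delta\xi=0$ at $p$. The smooth function $\langle F,\xi\rangle$ touches $u$ from below at $p$. Hence $Lu\le\langle LF,\xi\rangle\le G$ there.
\end{proof}

Now define the continuous functions
$$
\varphi=B_3,\qquad \psi=\min\{A_1+A_2,\,C_1+C_2\},\qquad m=\max\{A_3,C_3\},
$$
and $\beta=\sqrt{(B_1^2+B_2^2)/2}$. Positive isotropic curvature means $\psi>0$. Since $\tr A=\tr C=S/2$, we have
\begin{equation}\label{alg}
\psi=\frac S2-m,\qquad m\ge\frac S6,\qquad 0\le\beta\le\varphi .
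\end{equation}
Moreover $m=S/6$ only if $A$ and $C$ both equal $\frac S6\id$. Note that $S\ge3\psi$.

\begin{proposition}\label{ineq}
The functions $\psi$ and $\varphi$ are locally Lipschitz, and weakly
\begin{align}
L\psi&\ge 2m\psi+2\beta^2+\tfrac12\psi^2,\label{psi}\\
L\varphi&\le 2m\varphi+2\beta^2.\label{phi}
\end{align}
\end{proposition}

\begin{proof}
The function $\psi$ is the minimum of $\langle\Rc,\Pi\rangle$ over the orthogonal projections $\Pi$ onto two dimensional subspaces of $\wedge_+$ or of $\wedge_-$. At a given point we may assume by symmetry that $m=A_3$, so that $\psi=A_1+A_2$. Diagonalize $A$, and let $\Pi$ project onto the first two eigenvectors. By \eqref{eqs},
\begin{align*}
\langle L\Rc,\Pi\rangle&=A_1^2+A_2^2+2A_3(A_1+A_2)+\tr(\Pi BB^t)\\
&\ge\tfrac12\psi^2+2m\psi+B_1^2+B_2^2 .
\end{align*}
Lemma \ref{barrier} with $F=-\Rc$ gives \eqref{psi}.

The function $\varphi$ is the maximum of $\langle B,x\otimes y\rangle=\langle By,x\rangle$ over unit vectors $x\in\wedge_+$, $y\in\wedge_-$. Choose orthonormal bases in which $B=\diag(B_1,B_2,B_3)$, and let $x,y$ be their third vectors. By \eqref{eqs},
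$$
\langle LB,x\otimes y\rangle=\varphi\langle Ax,x\rangle+\varphi\langle Cy,y\rangle\pm2B_1B_2\le2m\varphi+2\beta^2 .
$$
Lemma \ref{barrier} with $F=B$ gives \eqref{phi}.
\end{proof}

As a check on the constants, the soliton $\Sph^4$ has $A_i=C_i=\frac13$ and $B=0$, while $\Sph^3\times\R$ has $A_i=B_i=C_i=\frac14$. On both, \eqref{psi} and \eqref{phi} are equalities. We next prove Theorem \ref{main} in two special cases, modeled on these examples.

\begin{proposition}\label{special}
Assume $\psi>0$.
\begin{enumerate}
\item[(i)] If $B\equiv0$, then $M$ is a round $\Sph^4$.
\item[(ii)] If $B_1=B_2=B_3=\psi/2$ everywhere, then $M$ is a round $\Sph^3\times\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The metric is Einstein, so $S$ is a positive constant and $M$ is compact by Myers' theorem. The trace of the first equation in \eqref{eqs} reads $S/2=(S/2)^2$, so $S=2$. By \eqref{alg}, $m=1-\psi$ and $\psi\le\frac23$. Thus \eqref{psi} becomes
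$$
-\Delta_f\psi\ge\tfrac32\,\psi\left(\tfrac23-\psi\right)\ge0 .
$$
The test function $1$ gives $\psi\equiv\frac23$. Hence $m=S/6$ and $\Rc=\frac13\id$, so $M$ is a round sphere.

(ii) Here $\varphi=|B|/\sqrt3$ is positive and smooth, and $U=B/\varphi$ is an isometry from $\wedge_-$ to $\wedge_+$ at each point. Since $\psi=2\varphi$ and $\beta=\varphi$, inequality \eqref{psi} says that $L\varphi\ge2m\varphi+2\varphi^2$ pointwise. From $|U|^2=3$ we get $\langle\nabla U,U\rangle=0$ and $\langle\Delta_fU,U\rangle=-|\nabla U|^2$. Therefore
$$
\langle LB,U\rangle=3L\varphi+\varphi|\nabla U|^2\ge6m\varphi+6\varphi^2+\varphi|\nabla U|^2 .
$$
On the other hand, by \eqref{eqs},
$$
\langle LB,U\rangle=\varphi\,(\tr A+\tr C)\pm6\varphi^2\le6m\varphi+6\varphi^2 .
$$
Hence $\nabla U=0$, that is, $\Ric_0/\varphi$ is parallel.

By \eqref{B}, $|\lambda_1+\lambda_j|=\varphi$ for $j=2,3,4$. As $\sum\lambda_j=0$, the eigenvalues of $\Ric_0/\varphi$ are $\pm\frac12(1,1,1,-3)$ up to order. Its eigenspaces are parallel, so de Rham's theorem gives $M=N^3\times\R$, with $N$ tangent to the three dimensional eigenspace. At each point the Ricci tensor of $N$ is then a multiple of the metric. By Schur's lemma $N$ is Einstein, and so it has constant sectional curvature. Since $N$ is complete and simply connected and $S>0$, it is a round $\Sph^3$.
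\end{proof}

\begin{remark}
Part (i) is well known; see Micallef and Wang \cite{MiW}, and Brendle \cite{Br} for all dimensions. A splitting argument related to (ii), based on the kernel of the Ricci tensor, appears in \cite{PW}.
\end{remark}

It remains to show that one of these two cases always occurs.

\section{The proof}

Multiply the right side of \eqref{psi} by $\varphi$ and that of \eqref{phi} by $\psi$, and subtract. The terms in $m$ cancel, leaving
\begin{equation}\label{E}
E:=\tfrac12\varphi\psi^2+2\beta^2(\varphi-\psi)=\tfrac12\varphi(\psi-2\beta)^2+2\beta\psi(\varphi-\beta).
\end{equation}
Both terms on the right are nonnegative, by \eqref{alg} and $\psi>0$.

Put $h=\varphi/\psi$, a nonnegative locally Lipschitz function. Let $\eta$ be a compactly supported Lipschitz function and let $\zeta=\eta^2h$. Test \eqref{psi} with $\zeta\varphi$ and \eqref{phi} with $\zeta\psi$, and subtract:
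$$
\int_M\zeta E\,d\mu\le\int_M\langle\varphi\nabla\psi-\psi\nabla\varphi,\nabla\zeta\rangle\,d\mu=-\int_M\psi^2\langle\nabla h,\nabla(\eta^2h)\rangle\,d\mu .
$$
Since $\langle\nabla h,\nabla(\eta^2h)\rangle=|\nabla(\eta h)|^2-h^2|\nabla\eta|^2$, this is
$$
\int_M\big(\eta^2hE+\psi^2|\nabla(\eta h)|^2\big)\,d\mu\le\int_M\varphi^2|\nabla\eta|^2\,d\mu .
$$
By completeness we can take $\eta=1$ on the ball $D_\rho$ of radius $\rho$ about a fixed point, $\eta=0$ outside $D_{2\rho}$, and $|\nabla\eta|\le1/\rho$. As $\varphi\le|\Ric|$, we obtain
$$
\int_{D_\rho}\big(hE+\psi^2|\nabla h|^2\big)\,d\mu\le\frac1{\rho^2}\int_M|\Ric|^2\,d\mu .
$$
Let $\rho\to\infty$ and use \eqref{ms}. It follows that $h$ is constant and $hE\equiv0$.

If $h=0$, then $B\equiv0$, which is case (i) of Proposition \ref{special}. If $h>0$, then $\varphi>0$ and $E=0$ everywhere. The first term on the right of \eqref{E} gives $\beta=\psi/2>0$, and the second then gives $\varphi=\beta$. Thus $B_1=B_2=B_3=\psi/2$, which is case (ii). This proves Theorem \ref{main}, and with it Theorem \ref{nw}. \qed

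\begin{thebibliography}{LNW}

\bibitem[Br]{Br} S. Brendle, \emph{Einstein manifolds with nonnegative isotropic curvature are locally symmetric}, Duke Math. J. \textbf{151} (2010), 1--21.

\bibitem[CX]{CX} H.-D. Cao and J. Xie, \emph{Four-dimensional complete gradient shrinking Ricci solitons with half positive isotropic curvature}, arXiv:2211.09091.

\bibitem[EG]{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem[H1]{H82} R. S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem[H2]{H86} R. S. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. \textbf{24} (1986), 153--179.

\bibitem[H3]{H97} R. S. Hamilton, \emph{Four-manifolds with positive isotropic curvature}, Comm. Anal. Geom. \textbf{5} (1997), 1--92.

\bibitem[LNW]{LNW} X. Li, L. Ni and K. Wang, \emph{Four-dimensional gradient shrinking solitons with positive isotropic curvature}, Int. Math. Res. Not. (2018), no. 3, 949--959; arXiv:1603.05264.

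\bibitem[MiW]{MiW} M. Micallef and M. Wang, \emph{Metrics with nonnegative isotropic curvature}, Duke Math. J. \textbf{72} (1993), 649--672.

\bibitem[MS]{MS} O. Munteanu and N. Sesum, \emph{On gradient Ricci solitons}, J. Geom. Anal. \textbf{23} (2013), 539--561.

\bibitem[MW]{MW} O. Munteanu and J. Wang, \emph{Positively curved shrinking Ricci solitons are compact}, J. Differential Geom. \textbf{106} (2017), 499--505.

\bibitem[NW1]{NW1} L. Ni and N. Wallach, \emph{On a classification of gradient shrinking solitons}, Math. Res. Lett. \textbf{15} (2008), 941--955.

\bibitem[NW2]{NW2} L. Ni and N. Wallach, \emph{On four-dimensional gradient shrinking solitons}, Int. Math. Res. Not. (2008), no. 4, Art. ID rnm152; arXiv:0710.3195.

\bibitem[PW]{PW} P. Petersen and W. Wylie, \emph{On the classification of gradient Ricci solitons}, Geom. Topol. \textbf{14} (2010), 2277--2300.

\bibitem[SX]{SX} Y. Shi and Y. Xu, \emph{A tensor compactness principle and applications to Ricci solitons}, arXiv:2612.12679.

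\end{thebibliography}

\end{document}
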